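# A short proof of Kim's formula for total Springer representations of classical type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dongkwan Kim expressed the total Springer representations of the symplectic and orthogonal groups through Kostka–Foulkes polynomials of type $A$ at $t=-1$. We give a short proof that treats types $B$, $C$ and $D$ together. The only geometric computation is the Schubert decomposition of an ordinary Grassmannian. We recover both of Kim's main theorems in full, including the very even case, and prove a symmetry in type $D$ that he conjectured.

## 1. Introduction

### 1.1. Notation

Fix one of the types $B$, $C$, $D$. Let $G$ be $SO_{2n+1}(\mathbb C)$, $Sp_{2n}(\mathbb C)$ or $SO_{2n}(\mathbb C)$ accordingly, where $n\ge0$. It acts on a space $V$ of dimension $2n+d$, with $d=1$ in type $B$ and $d=0$ otherwise. Its Weyl group $W$ lies in $W_n=S_n\ltimes\{\pm1\}^n$. The two are equal except in type $D$ with $n\geq1$. There the index is two, and we fix a single sign change $\tau\in W_n\setminus W$.

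For nilpotent $N\in\mathfrak g$, let $\operatorname{Spr}(N)$ be the character of $W$ on the total cohomology of the Springer fibre $\mathcal B_N$, normalized so that $H^0$ is trivial. The odd cohomology vanishes [DLP], so this is also the alternating sum.

Call $\lambda\vdash 2n+d$ *admissible* if it is the Jordan type of such an $N$. This means that its even parts (types $B,D$) or its odd parts (type $C$) have even multiplicity. Put
$$T_\lambda=\operatorname{Ind}_W^{W_n}\operatorname{Spr}(N).$$
This depends only on $\lambda$. Indeed, $\lambda$ determines $N$ up to an isometry of $V$, and in type $D$ an isometry of determinant $-1$ conjugates $\operatorname{Spr}(N)$ by $\tau$.

For a partition $\mu$, put $b(\mu)=\sum_i(i-1)\mu_i$ and $\varepsilon_\mu=(-1)^{b(\mu)}$. Choose an even $M\ge\ell(\mu)$ and place *beads* at the positions $\mu_i+M-i\in\mathbb Z_{\ge0}$, for $1\le i\le M$. For each bead, count the vacant positions of the same parity below it. These counts form a partition $\mu^{(0)}$ for the even beads and a partition $\mu^{(1)}$ for the odd beads. Sliding the beads down in steps of two gives the 2-core, which is called *minimal* if it is $\varnothing$ or $(1)$.

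The map $\mu\mapsto(\mu^{(0)},\mu^{(1)})$ is a bijection from the partitions of $2n+d$ with minimal core to the pairs of partitions of total size $n$ [M, I.1, Ex. 8]. Such pairs index the irreducible characters $\chi^{(\alpha,\beta)}$ of $W_n$, with $\chi^{((n),\varnothing)}$ trivial. Put $\chi^\mu=0$ if the core of $\mu$ is not minimal, and otherwise
$$\chi^\mu=\chi^{(\mu^{(0)},\mu^{(1)})}\quad(d=1),\qquad \chi^\mu=\chi^{(\mu^{(1)},\mu^{(0)})}\quad(d=0).$$

### 1.2. The theorems

Let $K_{\mu\lambda}(t)$ denote the Kostka–Foulkes polynomials and $\mathcal Q^\lambda_\rho(t)$ the Green polynomials.

**Theorem 1.** *In each of the types $B$, $C$, $D$, and for every admissible $\lambda$,*
$$T_\lambda=\sum_{\mu\vdash|\lambda|}\varepsilon_\lambda\varepsilon_\mu K_{\mu\lambda}(-1)\,\chi^\mu .$$

In types $B$ and $C$ the left side is $\operatorname{Spr}(N)$. In type $D$ we still have to descend to $W$.

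A *very even* partition is one of the form $\hat\kappa=2\kappa\cup2\kappa$ with $\kappa\vdash n/2$. It is the Jordan type of two $G$-orbits, while every other admissible partition is the type of one. The two orbits have representatives $N^+_{\hat\kappa}$ and $N^-_{\hat\kappa}$ in the Levi subalgebras $\mathfrak{gl}_n$ with Weyl groups $S_n$ and $\tau S_n\tau$ respectively.

We have $\varepsilon_{\hat\alpha}=1$ and $\chi^{\hat\alpha}=\chi^{(\alpha,\alpha)}$. The restriction of this character to $W$ is the sum of two irreducible characters $\chi^{\hat\alpha\pm}$, which are exchanged by $\tau$. As in [K], they are labelled so that $\chi^{\hat\alpha\pm}$ occurs in $\operatorname{Spr}(N^\pm_{\hat\alpha})$. Section 6 shows that this rule determines the labels. The other irreducible characters of $W$ are the $\tau$-invariant characters $\chi^{(\alpha,\beta)}|_W=\chi^{(\beta,\alpha)}|_W$ with $\alpha\ne\beta$.

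**Theorem 2.** *Let $G=SO_{2n}(\mathbb C)$ with $n\ge2$, let $N$ have Jordan type $\lambda$, and put*
$$A_\lambda=\tfrac12\sum_{\mu\vdash2n}\varepsilon_\lambda\varepsilon_\mu K_{\mu\lambda}(-1)\,\chi^\mu|_W .$$

*(a) If $\lambda$ is not very even, then $\operatorname{Spr}(N)=A_\lambda$.*

*(b) If $\lambda=\hat\kappa$, then*
$$\operatorname{Spr}(N_\lambda^\pm)=A_\lambda\pm\tfrac12\sum_{\alpha\vdash n/2}K_{\alpha\kappa}(1)\,(\chi^{\hat\alpha+}-\chi^{\hat\alpha-}).$$

*(c) If $\mu,\nu\vdash2n$ have empty core and $(\mu^{(0)},\mu^{(1)})=(\nu^{(1)},\nu^{(0)})$, then $\varepsilon_\mu K_{\mu\lambda}(-1)=\varepsilon_\nu K_{\nu\lambda}(-1)$.*

**Theorem 3.** *Let $N$ have Jordan type $\lambda$, and let $w_\rho\in S_n$ have cycle type $\rho$. Then*
$$T_\lambda(w_\rho)=\mathcal Q^\lambda_{2\rho\cup(1^d)}(-1).$$
*In type $D$ with $n\ge 2$, put $w^+_\rho=w_\rho$ and $w^-_\rho=\tau w_\rho\tau$. If $\lambda$ is very even and all parts of $\rho$ are even, then*
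$$\operatorname{Spr}(N_\lambda^\pm)(w^\pm_\rho)=\mathcal Q^\lambda_{2\rho}(-1),\qquad \operatorname{Spr}(N_\lambda^\mp)(w^\pm_\rho)=0 .$$
*Otherwise $\operatorname{Spr}(N)(w^\pm_\rho)=\frac12\mathcal Q^\lambda_{2\rho}(-1)$.*

Taking $\rho=(1^n)$ gives the Euler characteristic of $\mathcal B_N$.

### 1.3. Earlier work and what is new

Theorem 1 in types $B$ and $C$, together with Theorem 2(a) and (b), is Main Theorem 1 of Kim [K]. Theorem 3 is his Main Theorem 2. His proof is the only one I know. Related formulas for finer multiplicities were obtained by Waldspurger [W] and La [La]. They rest on Shoji's theory of Green functions and on the combinatorics of symbols, and are not used here.

Kim compares the two sides under parabolic induction and restriction, and removes the remaining ambiguity by a spanning argument. We keep this outline. In [K] it requires three substantial pieces of work:

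- For every $\lambda$, he computes the trace of a $k$-cycle in a parabolic restriction. This uses iterated fibrations and Euler characteristics of quadrics, with separate cases in type $D$ (§§7–8).
- He matches the resulting signed recursion by straightening Hall–Littlewood functions (§10).
- He concludes using the explicit Springer correspondence, with a separate calculation for $SO_9$ and a further argument for type $D$ (§§12–13).

The new proof avoids these, for the following reasons.

1. Restriction is needed only when $\lambda$ has distinct parts. We take the sign-isotypic part for $S_k$ in place of the trace of a $k$-cycle. The relevant variety is then an ordinary Grassmannian, and the recursion has one term for each Schubert cell.
2. The same recursion can be read directly from the Hall–Littlewood generating function, with no straightening.
3. The recursion itself bounds the constituents of $T_\lambda$ well enough to finish. Neither the Springer correspondence nor its triangularity is used.
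4. Working with $W_n$ makes one induction cover all three types. It also gives Theorem 2(c), which is conjectured in [K, §5].

No result of [K] is assumed. From Springer theory we use only the vanishing of odd cohomology and the general facts (S1) and (S2) below, which are also Kim's starting point.

## 2. Standard tools

**Springer theory.** The following facts hold for every connected reductive group $G$. Let $P$ be a parabolic subgroup with Levi factor $L$ and Weyl group $W_L$.

**(S1)** *Induction* [Lu, Theorem 1.3]. If $N\in\mathfrak l$ is nilpotent, then $\operatorname{Spr}_G(N)=\operatorname{Ind}_{W_L}^W\operatorname{Spr}_L(N)$. If $N$ is regular in $\mathfrak l$, then its Springer fibre for $L$ is a point, so $\operatorname{Spr}_L(N)=1$.

**(S2)** *Restriction* [HS, Theorem 5.1], [BM]. For a nilpotent orbit $\mathcal O\subset\mathfrak l$, let $X_{\mathcal O}$ be the variety of those $gP$ for which $\operatorname{Ad}(g)^{-1}N$ lies in $\mathfrak p$ and projects into $\mathcal O$. Then
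$$\operatorname{Res}^W_{W_L}\operatorname{Spr}_G(N)=\sum_{\mathcal O}\operatorname{eu}(X_{\mathcal O})\operatorname{Spr}_L(\mathcal O),$$
where $\operatorname{eu}$ is the Euler characteristic. This is the alternating sum in the $W_L$-equivariant Leray spectral sequence of $\mathcal B_N\to G/P$.

**Characters of $W_n$.** Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$, with the notation of [M]. We identify class functions on $S_k$ with their Frobenius characteristics. For $f\in\Lambda$ put
$$\Delta f=f(x,y),\qquad f^{[2]}=f(x_1^2,x_2^2,\dots).$$
We identify the rational class functions on $W_n$ with the degree $n$ part $R_n$ of $R=\Lambda(x)\otimes\Lambda(y)$, by $\chi^{(\alpha,\beta)}=s_\alpha(x)s_\beta(y)$. These elements are orthonormal, and
$$\operatorname{Ind}_{S_k\times W_{n-k}}^{W_n}(f\boxtimes g)=(\Delta f)\,g \tag{1}$$
by [Z, §7]. In both $\Lambda$ and $R$, write $f^\perp$ for the adjoint of multiplication by $f$. By (1), the operator $(\Delta e_k)^\perp$ restricts to $S_k\times W_{n-k}$ and takes the multiplicity space of the sign character of $S_k$.

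**Hall–Littlewood functions.** Put $F_\lambda=\sum_\mu K_{\mu\lambda}(-1)s_\mu$. This is the modified Hall–Littlewood function $Q'_\lambda$ at $t=-1$. Only partitions $\mu\ge\lambda$ in dominance order occur, and $K_{\lambda\lambda}=1$ [M, III.6]. By the definition of Green polynomials [M, III.7],
$$\mathcal Q^\lambda_\rho(-1)=\varepsilon_\lambda\langle F_\lambda,p_\rho\rangle. \tag{2}$$
Let $H(z)=\sum_jh_jz^j$. For any $\ell\ge\ell(\lambda)$, the raising operator formula [M, III, (2.15) and III.5, Ex. 7] gives
$$F_\lambda=[z_1^{\lambda_1}\cdots z_\ell^{\lambda_\ell}]\,\Omega,\qquad \Omega=\prod_{i=1}^\ell H(z_i)\prod_{i<j}\frac{1-z_j/z_i}{1+z_j/z_i}. \tag{3}$$
The brackets extract a coefficient, and each fraction is expanded in powers of $z_j/z_i$.

## 3. Four properties that determine a family of characters

Call $\lambda$ *strict* if its nonzero parts are distinct. The nonzero parts of a strict admissible partition all have the same parity, so they differ by at least two. Let $r=r(\lambda)$ be the number of its parts that are at least $2$. Then
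$$n\ \ge\ \sum_i\lfloor\lambda_i/2\rfloor\ \ge\ r(r+1)/2. \tag{4}$$
For $I\subset\{1,\dots,r\}$, let $\lambda^I$ be obtained by subtracting $2$ from each $\lambda_i$ with $i\in I$. This is again an admissible partition, with no reordering needed.

Consider the following properties of a family $X_\lambda\in R_n$, indexed by all admissible $\lambda\vdash 2n+d$ with $n\ge0$.

- **(P1)** $X_{\lambda\cup(k,k)}=(\Delta h_k)X_\lambda$ for all $k\ge1$.
- **(P2)** If $\lambda$ is strict and $k\ge1$, then
$$(\Delta e_k)^\perp X_\lambda=\sum_{I\subset\{1,\dots,r\},\ |I|=k}X_{\lambda^I}.$$
- **(P3)** If $\lambda$ is strict and $\langle X_\lambda,\chi^{(\alpha,\beta)}\rangle\ne0$, then $\ell(\alpha)+\ell(\beta)\le r$.
- **(P4)** If $\lambda$ is strict and $n\le1$, then $X_\lambda$ is the trivial character.

Property (P4) concerns only the partitions $\varnothing,(1),(2),(3)$.

**Proposition 4.** *At most one family satisfies (P1)–(P4).*

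*Proof.* Let $D_\lambda$ be the difference of two such families. We show that $D_\lambda=0$ by induction on $n$. If $\lambda$ has a repeated part, this follows from (P1). By (P4), we may therefore assume that $\lambda$ is strict and $n\ge2$. Then
$$4n>(r+1)^2. \tag{5}$$
This is clear for $r\le1$, and follows from (4) for $r\ge2$.

By (P2) and induction, $D_\lambda$ is orthogonal to the ideal $J\subset R$ generated by the $\Delta e_k$ with $k\ge1$. This ideal contains every $\Delta p_k=p_k(x)+p_k(y)$. Hence
$$s_{\gamma'}(y)\equiv(-1)^{|\gamma|}s_\gamma(x)\pmod J$$
for every partition $\gamma$. So it suffices to show that $\langle D_\lambda,s_\nu(x)\rangle=0$ for all $\nu\vdash n$.

Suppose not, and choose a counterexample $\nu$ with $a=\ell(\nu)$ maximal. Let $\gamma$ be $\nu$ with its first column removed. By Pieri's rule, $e_as_\gamma$ is $s_\nu$ plus Schur functions with more than $a$ rows. Therefore
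$$0\ne\langle D_\lambda,s_\nu(x)\rangle=\langle D_\lambda,e_a(x)s_\gamma(x)\rangle=\pm\langle D_\lambda,\chi^{((1^a),\gamma')}\rangle .$$
Since $\ell(\gamma')=\nu_1-1$, property (P3) gives $a+\nu_1\le r+1$. Thus
$$4n\le4a\nu_1\le(a+\nu_1)^2\le(r+1)^2,$$
which contradicts (5). ∎

To prove Theorem 1, we check (P1)–(P4) for each of its two sides.

## 4. The Springer side

**Proposition 5.** *The family $T_\lambda$ satisfies (P1)–(P4).*

*Proof.* **(P4).** In these cases $N$ is regular and $W=W_n$.

**(P1).** Take a Levi subgroup $GL_k\times G'$, with $G'$ of the same type as $G$. The sum of a regular nilpotent of $\mathfrak{gl}_k$ and a nilpotent of type $\lambda$ in $\mathfrak g'$ has type $\lambda\cup(k,k)$. Now apply (S1), transitivity of induction, and (1).

**(P2).** Let $N$ have type $\lambda$. We may assume $k\le n$, since otherwise both sides vanish. Let $Y_\nu$ be the variety of isotropic $k$-dimensional subspaces $U\subset\ker N$ such that $N$ has type $\nu$ on $U^\perp/U$. We first show that
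$$(\Delta e_k)^\perp T_\lambda=\sum_\nu\operatorname{eu}(Y_\nu)\,T_\nu. \tag{6}$$

Apply (S2) to the stabilizer of an isotropic $k$-space. Its Levi factor is $GL_k\times G'$, with Weyl group $S_k\times W'$. The varieties $X_{\mathcal O}$ sort the $N$-stable isotropic subspaces $U$ by the nilpotents induced on $U$ and on $U^\perp/U$.

By (S1), a nilpotent of type $\eta$ in $\mathfrak{gl}_k$ has total Springer character $h_\eta$. This contains the sign character once if $\eta=(1^k)$, and not at all otherwise. So taking the sign-isotypic part keeps exactly the subspaces with $N|_U=0$, as in [BM]. This proves (6) in types $B$ and $C$.

In type $D$ we also use Mackey's formula. For $k<n$, the isotropic $k$-spaces form one $G$-orbit, and the restriction of $T_\lambda$ to $S_k\times W_{n-k}$ is induced from the restriction of $\operatorname{Spr}(N)$ to $S_k\times W'$. For $k=n$, it is the sum of the restrictions of $\operatorname{Spr}(N)$ to $S_n$ and to $\tau S_n\tau\cong S_n$. We then add the formulas (S2) for the two orbits of isotropic $n$-spaces. In both cases we obtain (6).

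Now we use that $\lambda$ is strict. Its parts are all odd in the orthogonal case and all even in the symplectic case. So we may take $V$ to be an orthogonal sum of nondegenerate subspaces $V_i$, on which $N$ is a single Jordan block of size $\lambda_i$. Let $v_i$ span $V_i\cap\ker N$.

If $\lambda_i\ge2$, then $v_i\in\operatorname{im}N=(\ker N)^\perp$. At most one part equals $1$, and its vector $v_i$ is not isotropic. Hence the isotropic subspaces of $\ker N$ are exactly the subspaces of
$$Z=\operatorname{span}(v_1,\dots,v_r).$$
The varieties $Y_\nu$ therefore partition the Grassmannian $\operatorname{Gr}_k(Z)$.

We claim that the centralizer of $N$ in $G$ induces every upper unitriangular transformation of $Z$. For $j<i\le r$, choose an embedding $\phi:V_i\to V_j$ that commutes with $N$ and sends $v_i$ to $v_j$. Extend it by zero on the other blocks. Its adjoint $\phi^*$ commutes with $N$, maps $V_j$ to $V_i$, and kills the other blocks.

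Since $\dim V_j>\dim V_i$, the kernel of $\phi^*$ on $V_j$ is nonzero. It is $N$-stable, so it contains $v_j$. Thus $\phi^*Z=0$. For $c\in\mathbb C$, the element $\exp\bigl(c(\phi-\phi^*)\bigr)\in G$ therefore centralizes $N$, sends $v_i$ to $v_i+cv_j$, and fixes the other basis vectors of $Z$. These transformations generate the unitriangular group, which proves the claim.

It follows that the Jordan type on $U^\perp/U$ is constant on each Schubert cell of $\operatorname{Gr}_k(Z)$. Each cell has Euler characteristic $1$ and contains exactly one coordinate subspace $U_I=\operatorname{span}(v_i:i\in I)$. Finally, $N$ has type $\lambda^I$ on
$$U_I^\perp/U_I=\bigoplus_{i\in I}NV_i/\mathbb Cv_i\ \oplus\ \bigoplus_{i\notin I}V_i .$$
So (6) becomes (P2).

**(P3).** Suppose that $\chi^{(\alpha,\beta)}$ occurs in $T_\lambda$, and put $k=\ell(\alpha)+\ell(\beta)$. The operator
$$(\Delta e_k)^\perp=\sum_ie_i(x)^\perp e_{k-i}(y)^\perp$$
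sends every irreducible character to a nonnegative combination of irreducible characters. By Pieri's rule it does not kill $\chi^{(\alpha,\beta)}$, since one can remove the first columns of $\alpha$ and $\beta$. As $T_\lambda$ is a true character, $(\Delta e_k)^\perp T_\lambda\ne0$. Now (P2) forces $k\le r$. ∎

## 5. The Kostka–Foulkes side

Define a linear map
$$\Phi:\bigoplus_{n\ge0}\Lambda^{2n+d}\to R,\qquad \Phi(s_\mu)=\varepsilon_\mu\chi^\mu .$$
The right side of Theorem 1 is $\Upsilon_\lambda:=\Phi(\varepsilon_\lambda F_\lambda)$. The next lemma is a form of a classical result of Littlewood [Li]. We prove it in order to fix the signs.

**Lemma 6.** *For $f\in\Lambda$ and $g$ in the domain of $\Phi$,*
$$\Phi(f^{[2]}g)=(\Delta f)\,\Phi(g),\qquad \Phi\bigl((f^{[2]})^\perp g\bigr)=(\Delta f)^\perp\Phi(g).$$

*Proof.* It suffices to take $f=p_k$ and $g=s_\mu$. Fix a large even number $M$ of beads. By the Murnaghan–Nakayama rule, $p_{2k}s_\mu=\sum\pm s_\nu$. Here $\nu$ is obtained by moving a bead from a position $a$ to a vacant position $a+2k$, and each bead jumped over contributes a factor $-1$. These moves preserve the core.

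The same rule applied to $\mu^{(0)}$ and $\mu^{(1)}$ gives $(p_k(x)+p_k(y))\chi^\mu=\sum\pm\chi^\nu$. The sum is over the same $\nu$, but now only the jumped beads with the parity of $a$ contribute. So we must show that $b(\nu)-b(\mu)$ is congruent modulo $2$ to the number of jumped beads of the other parity.

Up to a constant depending only on $M$, the number $b(\mu)$ is the sum of $\min(c,c')$ over all unordered pairs of distinct beads $c,c'$. The move changes the term $\min(a,c)$ by $c-a$ if the bead $c$ is jumped, and by $0$ or $2k$ otherwise. This proves the first identity. The second follows in the same way, with beads moving down. ∎

**Proposition 7.** *The family $\Upsilon_\lambda$ satisfies (P1)–(P4).*

*Proof.* **(P4).** For the partitions in question, $F_\lambda=s_\lambda$, and $\chi^\lambda$ is trivial by its definition.

**(P1).** We have $\varepsilon_{\lambda\cup(k,k)}=(-1)^k\varepsilon_\lambda$. By Lemma 6, it suffices to show that
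$$F_{\lambda\cup(k,k)}=(-1)^kh_k^{[2]}F_\lambda .$$
This identity is due to Lascoux, Leclerc and Thibon [LLT]. Here is a direct proof.

In formula (3) for $\lambda\cup(k,k)$, let $z,w$ be the consecutive variables attached to the two new parts. Delete the factor $\frac{1-w/z}{1+w/z}$ from $\Omega$, and extract the coefficient with exponents $\lambda$ in the other variables. Call the result $C(z,w)=\sum c_{a,b}z^aw^b$.

This series is symmetric in $z$ and $w$, because the two variables are consecutive. Its exponents are bounded below, because negative powers of $z$ and $w$ come with equal positive powers of later variables, whose total degree is fixed. So we may put $w=-z$. The two fractions linking any other variable to $z$ and to $w$ then cancel, and
$$C(z,-z)=H(z)H(-z)F_\lambda=F_\lambda\sum_jh_j^{[2]}z^{2j}.$$
Since $\frac{1-w/z}{1+w/z}=1+2\sum_{j\ge1}(-w/z)^j$, the symmetry of $C$ gives
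$$F_{\lambda\cup(k,k)}=\sum_{j\in\mathbb Z}(-1)^jc_{k+j,k-j}=(-1)^k[z^{2k}]\,C(z,-z)=(-1)^kh_k^{[2]}F_\lambda .$$

**(P2).** The operator $p_j^\perp$ is a derivation, and $p_j^\perp H(z)=z^jH(z)$. Hence $f^\perp\Omega=f(z_1,\dots,z_\ell)\,\Omega$ for every $f\in\Lambda$. Take $\ell=\ell(\lambda)$ and $f=e_k^{[2]}$. Then
$$(e_k^{[2]})^\perp F_\lambda=\sum_{I\subset\{1,\dots,\ell\},\ |I|=k}[z_1^{\lambda_1}\cdots z_\ell^{\lambda_\ell}]\Bigl(\Omega\prod_{i\in I}z_i^2\Bigr).$$
If $\lambda_\ell=1$ and $\ell\in I$, the term vanishes, because $\Omega$ contains no negative power of $z_\ell$. The remaining terms are those with $I\subset\{1,\dots,r\}$, and they equal $F_{\lambda^I}$ by (3). Since $\varepsilon_{\lambda^I}=\varepsilon_\lambda$, Lemma 6 gives (P2).

**(P3).** If $s_\mu$ occurs in $F_\lambda$, then $\mu\ge\lambda$, so
$$\sum_{i>r}\mu_i\le\sum_{i>r}\lambda_i\le1.$$
For $i>r$, the $i$-th bead of $\mu$ therefore has no vacant position below it, except possibly the adjacent one. That position has the opposite parity. So only the first $r$ beads can contribute nonzero parts to $\mu^{(0)}$ and $\mu^{(1)}$. ∎

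Propositions 4, 5 and 7 give $T_\lambda=\Upsilon_\lambda$. **This proves Theorem 1.**

## 6. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Restricting Theorem 1 to $W$ gives
$$\operatorname{Spr}(N)+\operatorname{Spr}(N)^\tau=T_\lambda|_W=2A_\lambda. \tag{7}$$
If $\lambda$ is not very even, it is the type of a single $G$-orbit. The two terms on the left are then equal, which proves (a).

In (c) we have $\chi^\mu|_W=\chi^\nu|_W$. So $\langle T_\lambda,\chi^\mu\rangle=\langle T_\lambda,\chi^\nu\rangle$ by Frobenius reciprocity, and (c) follows from Theorem 1.

For (b), write $n=2m$. We use the standard construction of the two constituents of $\chi^{(\alpha,\alpha)}|_W$; compare [GP, §10.4]. Let $E$ be the irreducible $S_m$-module indexed by $\alpha$. For $u\in W_m$, let $\bar u$ be its image in $S_m$ and let $\delta(u)$ be the product of its signs. The character $\chi^{(\alpha,\alpha)}$ is induced from the representation
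$$(u,v)\mapsto\delta(v)\,\bar u\otimes\bar v$$
of $W_m\times W_m$ on $E\otimes E$.

Let $\Gamma=W\cap(W_m\times W_m)$, and let $\sigma\in S_n$ exchange $i$ and $i+m$ for $1\le i\le m$. On $\Gamma$ we have $\delta(u)=\delta(v)$. So the action of $\Gamma$ extends to $\Gamma\rtimes\langle\sigma\rangle$ in two ways, with $\sigma$ acting as plus or minus the flip of $E\otimes E$. Let $\psi^\pm_\alpha$ be the characters of $W$ induced from these extensions. Their sum is $\operatorname{Ind}_\Gamma^W(E\otimes E)=\chi^{(\alpha,\alpha)}|_W$, so they are its two constituents.

We have $W=S_n\Gamma$ and $S_n\cap\Gamma\langle\sigma\rangle=S_m\wr S_2$. By Mackey's formula, $\psi_\alpha^\pm|_{S_n}$ is induced from the corresponding action of $S_m\wr S_2$ on $E\otimes E$. These induced characters are the plethysms $h_2[s_\alpha]$ and $e_2[s_\alpha]$ [M, I, Appendix A], that is,
$$\psi_\alpha^\pm|_{S_n}=\tfrac12\bigl(s_\alpha^2\pm s_\alpha^{[2]}\bigr).$$
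The element $N^+_{\hat\kappa}$ has type $2\kappa$ in $\mathfrak{gl}_n$, so (S1) gives $\operatorname{Spr}(N^+_{\hat\kappa})=\operatorname{Ind}_{S_n}^Wh_{2\kappa}$. Hence
$$\langle\operatorname{Spr}(N^+_{\hat\kappa}),\psi^+_\alpha-\psi^-_\alpha\rangle=\langle h_{2\kappa},s_\alpha^{[2]}\rangle=[x^{2\kappa}]\,s_\alpha(x_1^2,x_2^2,\dots)=K_{\alpha\kappa}(1). \tag{8}$$

By Theorem 1, the pairing with $\psi^+_\alpha+\psi^-_\alpha$ is $K_{\hat\alpha\hat\kappa}(-1)$. For $\kappa=\alpha$ both pairings equal $1$. So $\psi_\alpha^+$ occurs in $\operatorname{Spr}(N^+_{\hat\alpha})$ and $\psi_\alpha^-$ does not. Thus $\psi^\pm_\alpha=\chi^{\hat\alpha\pm}$.

The difference $\operatorname{Spr}(N^+_{\hat\kappa})-\operatorname{Spr}(N^-_{\hat\kappa})$ changes sign under $\tau$. It is therefore a combination of the differences $\chi^{\hat\alpha+}-\chi^{\hat\alpha-}$, and by (8) the coefficients are $K_{\alpha\kappa}(1)$. Together with (7), this proves (b). ∎

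*Proof of Theorem 3.* We have $\Phi(p_1^d)=1$. By (1), Theorem 1, Lemma 6 and (2),
$$T_\lambda(w_\rho)=(\Delta p_\rho)^\perp T_\lambda=\Phi\bigl(\varepsilon_\lambda\,p_{2\rho}^\perp F_\lambda\bigr)=\varepsilon_\lambda\langle F_\lambda,p_{2\rho}\,p_1^d\rangle=\mathcal Q^\lambda_{2\rho\cup(1^d)}(-1).$$

In type $D$ this number is $\operatorname{Spr}(N)(w^+_\rho)+\operatorname{Spr}(N)(w^-_\rho)$, by (7). Recall that $w^+_\rho$ and $w^-_\rho$ are conjugate in $W$ exactly when $\rho$ has an odd part [GP, §3.4]. So the two summands are equal if $\rho$ has an odd part. They are also equal if $\lambda$ is not very even, since $\operatorname{Spr}(N)$ is then $\tau$-invariant.

In the remaining case, $\operatorname{Spr}(N^+_\lambda)$ is induced from $S_n$, which does not meet the class of $w^-_\rho$. Thus $\operatorname{Spr}(N^+_\lambda)(w^-_\rho)=0$, and the other summand is $\mathcal Q^\lambda_{2\rho}(-1)$. Conjugating by $\tau$ gives the statement for $N_\lambda^-$. ∎
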